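\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\U}{\mathcal U}
\newcommand{\UU}{\mathbb U}
\newcommand{\C}{\mathcal C}
\newcommand{\Op}{\mathcal O}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Zero}{\mathbf 0}
\newcommand{\One}{\mathbf 1}
\newcommand{\Two}{\mathbf 2}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\UF}{\mathrm{UF}^{+}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\below}{\sqsubseteq}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Nontrivial $\omega$-Complete Posets Are Necessarily Large\\ in Univalent Foundations}
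\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the size of posets with suprema of increasing sequences ($\omega$-cpos) in univalent foundations. De Jong and Escard\'o proved that a nontrivial directed complete poset can be small only if a resizing principle holds. We show that, in the first universe, suprema of sequences already force largeness. We construct a model of univalent type theory in which every map from a pointed $\omega$-cpo to a small type is constant, so that every small $\omega$-cpo is discretely ordered. The universes of the model are closed under W-types, set quotients and pushouts, and the model validates propositional resizing, Markov's principle and countable choice for natural numbers. Hence these assumptions together do not yield a small partiality monad, a small initial $\sigma$-frame, or a Scott model of PCF in small $\omega$-cpos. Countable choice for binary sequences is known to yield a nontrivial small $\omega$-cpo, so it cannot be added to the list.
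\end{abstract}

\section{Introduction}

The domains of de Jong's thesis~\cite{deJong} have suprema of directed families indexed in the first universe $\U_0$, but their carriers lie in $\U_1$. The main no-go theorem of the thesis, joint with Escard\'o, explains why: a nontrivial small directed complete poset (dcpo) exists if and only if the type of $\lnot\lnot$-stable propositions is small \cite[Theorem~6.2.21]{deJong}, \cite{small}. Its proof uses one supremum for each proposition, which is a large supply of suprema.

\paragraph{Countable completeness}
Much of denotational semantics needs only suprema of increasing sequences. As observed in \cite[Section~5.2.4]{deJong}, this is true of the Scott model of PCF. One might therefore hope to recover small domains by replacing dcpos with $\omega$-cpos. The theorem of de Jong and Escard\'o does not rule this out, and it does work given countable choice or suitable infinitary higher inductive types. We show that it fails in the foundations of the thesis, even after a considerable strengthening.

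Write $\UF$ for univalent type theory with W-types, propositional truncations, pushouts and propositional resizing. It has small set quotients. Section~\ref{sec:foundations} gives the precise conventions.

\begin{maintheorem}
Assume a proper class of inaccessible cardinals. There is a nondegenerate model of $\UF$, Markov's principle and countable choice for natural numbers in which the following holds. For every pointed $\omega$-cpo $D$, in any universe, and every type $X:\U_0$, the inclusion of constant maps
\[
  X\to(D\to X)
\]
is an equivalence. In particular, in every $\omega$-cpo with a small carrier, $x\below y$ implies $x=y$.
\end{maintheorem}

Every later universe contains a nontrivial $\omega$-cpo, namely the type of propositions in $\U_0$. So this settles for all universes whether such a poset can be constructed.

The theorem of de Jong and Escard\'o is an implication inside type theory, whereas ours is an independence result. Their reduction does not extend to our case: a nontrivial small $\omega$-cpo does not imply their resizing principle (Proposition~\ref{separation}).

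\paragraph{The construction}
We use sheaves on a site of propositional variables labelled by ordinals below an inaccessible $\kappa$. Taking an infinite join raises the label. The covers say that a variable with label $\theta$ is locally a countable join of propositions with smaller labels. By induction on $\theta$, comparable elements of an $\omega$-cpo are then connected by a path parametrised by such a variable. The first universe consists of sheaves that ignore all variables with sufficiently large labels, and in these the paths are eventually constant. The difficulty is that colimits of such sheaves must be sheafified. Our main technical result is that sheafification raises the bound on the relevant labels by at most one.

\subsection{Related work}

\paragraph{Limits of predicativity}
Curi~\cite{Curi} used a uniformity principle to show that CZF does not prove the existence of nontrivial set-sized dcpos or sup-lattices. De Jong and Escard\'o gave the type-theoretic reduction above and recently extended it to injective types~\cite{injective}. The latter paper also records Swan's observation that the resizing principle in question is unprovable. These results concern completeness, or extension properties, for arbitrary propositions.

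\paragraph{Small $\omega$-cpos}
Chapman, Uustalu and Veltri~\cite{CUV} obtain free pointed $\omega$-cpos from quotients and countable choice. Escard\'o and Knapp~\cite{EK} study the role of choice through semidecidable propositions. Altenkirch, Danielsson and Kraus~\cite{ADK} avoid choice by using a quotient inductive-inductive type, and a similar definition of the initial $\sigma$-frame is proposed in \cite[Section~11.2]{HoTT}. Countable choice is not provable~\cite{CMR}, but this leaves room for other constructions. As far as we know, no earlier result excludes all nontrivial small $\omega$-cpos.

\paragraph{Quotient inductive types}
Lumsdaine and Shulman~\cite{LS}, following Blass~\cite{Blass}, give a quotient inductive type that cannot be constructed in ZF. Their argument rests on Gitik's model, and hence on strongly compact cardinals. Fiore, Pitts and Steenkamp~\cite{FPS} construct a wide class of such types from W-types, quotients and the choice principle WISC. Our model shows that a universe closed under W-types and pushouts need not contain even the free pointed $\omega$-cpo on one generator.

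\subsection{Outline and summary of contributions}

Section~\ref{sec:foundations} fixes the type theory and the semantic results we use. Section~\ref{sec:posets} contains two lemmas proved inside type theory. Section~\ref{sec:site} introduces the site, and Section~\ref{sec:bounded} proves the bound on sheafification. Section~\ref{sec:large} constructs the universe and proves the statement about $\omega$-cpos. Section~\ref{sec:choice} verifies the two remaining principles and describes the limits of the theorem.

\section{Foundations}\label{sec:foundations}

\subsection{The type theory}

The theory $\UF$ is intensional Martin-L\"of type theory with univalent universes $\U_0:\U_1:\cdots$ \`a la Tarski. The universes are closed under $\Zero$, $\One$, $\Nat$, $+$, $\Sigma$, $\Pi$ and identity types, and also under W-types, propositional truncations and pushouts. For these last three we ask only that the computation rules hold up to identification. (The thesis adopts this convention for truncations.)

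A type is \emph{small} if it is equivalent to a type in $\U_0$. The last axiom of $\UF$ is \emph{propositional resizing}: every proposition is small. It does not assert that the type $\Omega:\U_1$ of propositions in $\U_0$ is small.

Pushouts give set replacement~\cite{Rijke}, and hence small set quotients \cite[Section~2.11.4]{deJong}. With resizing, it follows that subtypes of small types are small, and that a set is small if a small type surjects onto it.

\begin{lemma}\label{W}
Let $\U$ be a universe closed under $\One$, $\Nat$, $\Sigma$, $\Pi$ and identity types, and containing a copy of every proposition. For $A:\U$ and $B:A\to\U$, the W-type $W$ of $A$ and $B$ has a copy in $\U$.
\end{lemma}
\begin{proof}
Put $FX:\equiv\Sigma_{a:A}(B(a)\to X)$. The limit $M$ of $\One\leftarrow F\One\leftarrow F^2\One\leftarrow\cdots$ lies in $\U$ and has an equivalence $e:FM\simeq M$~\cite{ACS}. Define $i:W\to M$ recursively by $i\circ\sup=e\circ F(i)$. As $\sup$ and $e$ are equivalences, the fibre of $i$ at $i(\sup(a,f))$ is equivalent to the product over $b:B(a)$ of its fibres at $i(f(b))$. By induction these fibres are all contractible, so $i$ is an embedding. Thus $W$ is a sum of propositions indexed by $M$.
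\end{proof}

\subsection{Models in higher toposes}

Our metatheory is ZFC with a proper class of inaccessible cardinals. Presheaves take values in spaces, and limits and colimits are those of $\infty$-categories~\cite{HTT}. We use the following result of Shulman~\cite{Shulman}. For its last sentence, see Stenzel~\cite{Stenzel}.

\begin{theorem}\label{semantics}
Let $\mathcal E$ be a Grothendieck $\infty$-topos and let $\lambda_0<\lambda_1<\cdots$ be sufficiently large inaccessibles. Then $\mathcal E$ is presented by a model of type theory with function extensionality and all the type formers above. Types in context $\Gamma$ present maps into $\Gamma$, and the type formers present the corresponding categorical constructions. The model has univalent universes $\UU_0:\UU_1:\cdots$ strictly closed under $\Zero$, $\One$, $\Nat$, $+$, $\Sigma$, $\Pi$ and identity types. The universe $\UU_i$ presents the classifier of relatively $\lambda_i$-compact maps.
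\end{theorem}

Relatively $\lambda_i$-compact maps include the monomorphisms and are closed under pushouts in slices. So each $\UU_i$ contains copies of all propositions and of the pushouts of its members. By Lemma~\ref{W} it also contains copies of their W-types. Transporting constructors and eliminators to these copies gives a model of $\UF$. We shall change only its first universe.

\section{$\omega$-complete posets and null types}\label{sec:posets}

In this section we reason inside type theory. Carriers and orders may lie in any universes.

\begin{definition}[$\omega$-cpo, nontriviality, discreteness]
A poset is an \emph{$\omega$-cpo} if every sequence $x_0\below x_1\below\cdots$ has a supremum. It is \emph{pointed} if it has a least element, \emph{nontrivial} if it has elements $x\below y$ with $x\neq y$, and \emph{discrete} if $x\below y$ implies $x=y$.
\end{definition}

For $x\below y$ and $P:\Omega$, let $\delta_{x,y,P}$ be the family on $\One+P$ with value $x$ on the left and $y$ on the right \cite[Section~6.2.1]{deJong}. Its upper bounds are the $z$ such that $x\below z$ and $P\to y\below z$.

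\begin{definition}[Admissibility, $\Delta_{x,y}$]
A proposition $P$ is \emph{admissible} for a poset if $\delta_{x,y,P}$ has a supremum $\Delta_{x,y}(P)$ whenever $x\below y$. The poset is \emph{$\delta$-complete} if every $P:\Omega$ is admissible.
\end{definition}

The latter notion is the $\delta_{\U_0}$-completeness of~\cite{deJong}. Admissibility is a property, because suprema are unique.

\begin{lemma}\label{admissible}
The admissible propositions for an $\omega$-cpo are closed under finite conjunctions, finite disjunctions and existential quantification over $\Nat$.
\end{lemma}
\begin{proof}
We have $\Delta_{x,y}(\Zero)=x$ and $\Delta_{x,y}(\One)=y$. Let $P$ and $Q$ be admissible and put $e:\equiv\Delta_{x,y}(Q)$, so that $x\below e\below y$. Then $\delta_{x,y,P\land Q}$ has the same upper bounds as $\delta_{x,e,P}$, and $\delta_{x,y,P\lor Q}$ has the same upper bounds as $\delta_{e,y,P}$. So $P\land Q$ and $P\lor Q$ are admissible.

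If each $P_n$ is admissible, then $n\mapsto\Delta_{x,y}(P_0\lor\dots\lor P_n)$ is an increasing sequence, defined without choice. It has the same upper bounds as $\delta_{x,y,\exists_nP_n}$.
\end{proof}

\begin{definition}[Null type, $I$-contractibility]
A type $X$ is \emph{$K$-null} if the inclusion of constant maps $X\to X^K$ is an equivalence~\cite{RSS}. Given a type $I$ with points $\bot$ and $\top$, we call $K$ \emph{$I$-contractible} if we have $k_0:K$ and $m:I\times K\to K$ with $m(\bot,k)=k_0$ and $m(\top,k)=k$ for all $k$.
\end{definition}

\begin{lemma}\label{contraction}
Suppose that the evaluations at $\bot$ and at $\top$ are equal as maps $X^I\to X$, as happens when $X$ is $I$-null. Then $X$ is $K$-null for every $I$-contractible $K$.
\end{lemma}
\begin{proof}
For $f:K\to X$ and $k:K$, apply the hypothesis to $t\mapsto f(m(t,k))$ to get $f(k_0)=f(k)$. By function extensionality, evaluation at $k_0$ is inverse to $X\to X^K$.
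\end{proof}

\section{Sheaves on labelled variables}\label{sec:site}

Fix an inaccessible cardinal $\kappa$. The letters $\beta,\theta,\mu,\nu$ denote ordinals below $\kappa$.

\subsection{The site}

\begin{definition}[Stage, $\Op$, $\Op_{<\theta}$, $\Op_\theta$]
A \emph{stage} is a finite or countably infinite set $c$ of variables with a labelling $\ell:c\to\kappa$. We write $c_{<\theta}$ for the variables with label below $\theta$, and $\Op(c)$ for the free frame on $c$. Inside $\Op(c)$ we put
\[
  \Op_{<\theta}(c)=\Op(c_{<\theta}),\qquad
  \Op_\theta(c)=\bigcup_F\Op(c_{<\theta}\cup F),
\]
where $F$ ranges over the finite sets of variables with label exactly $\theta$.
\end{definition}

Concretely, $\Op(c)$ consists of the upward closed families of finite subsets of $c$. Every element is a countable join of finite meets of variables. An element is $\top$ exactly when it contains the empty subset, so a join is $\top$ only if one of its terms is. Each $\Op_\theta(c)$ is a sublattice containing $\bot$ and $\top$, and $\Op_\beta(c)\subseteq\Op_{<\theta}(c)\subseteq\Op_\theta(c)$ for $\beta<\theta$.

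\begin{definition}[The category $\C$, $S_\theta$]
A morphism of stages $f:d\to c$ is a frame homomorphism $f^*:\Op(c)\to\Op(d)$ with $f^*x\in\Op_{\ell(x)}(d)$ for every variable $x\in c$. We write $\C$ for the category of stages, and $S_\theta$ for the stage with a single variable $t$ of label $\theta$.
\end{definition}

Such an $f^*$ preserves $\Op_{<\theta}$ and $\Op_\theta$, so morphisms do compose. The category $\C$ is essentially small. Its products are disjoint unions and its terminal object $1$ has no variables. We identify a stage with the presheaf it represents. Thus $S_\theta$ is the presheaf $\Op_\theta$, with two points $\bot,\top:1\to S_\theta$.

\begin{definition}[Basic sieves, $\Sh$]
For $U\in\Op_\theta(c)$, the \emph{basic sieve} $R(c,\theta,U)$ consists of the $f:d\to c$ with $f^*U\in\Op_{<\theta}(d)$. We give $\C$ the Grothendieck topology generated by the basic sieves. We write $\Psh$ and $\Sh$ for the $\infty$-toposes of presheaves and sheaves, $a:\Psh\to\Sh$ for sheafification, and $\widehat c$ for $a(c)$.
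\end{definition}

The basic sieves are the pullbacks of the inclusions $\Op_{<\theta}\subseteq S_\theta$, so they are stable under pullback. Consequently a presheaf is a sheaf as soon as it is local for the basic sieves \cite[Appendix~C]{Hoyois}. Call a map a \emph{local equivalence} if $a$ inverts it. A colimit-preserving functor on $\Psh$ that inverts the inclusions of basic sieves then inverts all local equivalences. We also use that $a$ preserves finite limits, and that limits, exponentials and dependent products of sheaves are computed in $\Psh$.

\begin{lemma}\label{nondegenerate}
The initial sheaf has no global element.
\end{lemma}
\begin{proof}
Every basic sieve on $c$ contains all maps $1\to c$. So evaluation at $1$, which preserves colimits, inverts local equivalences. Apply this to the empty presheaf.
\end{proof}

\subsection{Paths in $\omega$-cpos}

For $U\in\Op(c)$, let $\sem U$ be the subobject of $\widehat c$ obtained by sheafifying the sieve $\{f\mid f^*U=\top\}$. This operation commutes with restriction. It preserves finite meets and countable joins, because forming the sieve does and so does $a$. In particular $\sem t:\widehat S_\theta\to\Omega$ is false at $\bot$ and true at $\top$.

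\begin{proposition}\label{paths}
In $\Sh$, in any context, every pointed $\omega$-cpo $D$ is $\widehat S_\theta$-contractible for every $\theta<\kappa$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the context. We show by induction on $\theta$ that $\sem t$ is admissible for $D$ over $\Gamma\times\widehat S_\theta$.

Admissibility is a property and $\Op_{<\theta}$ covers $S_\theta$. So it is enough to show that $\sem U$ is admissible over $\Gamma\times\widehat c$ for every $U\in\Op_{<\theta}(c)$. Now $U$ is a countable join of finite meets of variables $x$ with $\ell(x)<\theta$. Each $\sem x$ is a pullback of $\sem t$ along a map $c\to S_{\ell(x)}$, so it is admissible by the induction hypothesis. As $\Nat$ is a countable coproduct of terminal objects, an external sequence of propositions is also an internal one. Hence Lemma~\ref{admissible} applies.

If $d_0$ is the least element of $D$, then $(s,d)\mapsto\Delta_{d_0,d}(\sem t(s))$ is the required contraction.
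\end{proof}

\section{Bounded sheaves}\label{sec:bounded}

\subsection{Levels of presheaves}

Let $\C_\mu$ be the full subcategory of stages with all labels below $\mu$. Up to equivalence it has fewer than $\kappa$ morphisms. Every map from $c$ to an object of $\C_\mu$ factors uniquely through the projection $c\to c_{<\mu}$. So $c\mapsto c_{<\mu}$ is a reflection of $\C$ onto $\C_\mu$.

\begin{definition}[Level, boundedness]
A presheaf $X$ \emph{has level $\mu$} if $X(c_{<\mu})\to X(c)$ is an equivalence for all $c$. It is \emph{bounded} if it has some level $\mu<\kappa$ and all its values are essentially $\kappa$-small spaces.
\end{definition}

Every stage is a product $c_{<\mu}\times h$, where all labels of $h$ are at least $\mu$, and $X^h(d)=X(d\times h)$. Therefore
\begin{equation}\label{level}
  X\text{ has level }\mu\iff X\to X^h\text{ is an equivalence for all $h$ with labels $\geq\mu$.}
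\end{equation}
A presheaf of level $\mu$ also has every higher level. Precomposition with a reflection is fully faithful, with essential image the functors that invert the unit. Hence restriction to $\C_\mu$ is an equivalence from the presheaves of level $\mu$ to the presheaves on $\C_\mu$. Its inverse preserves limits, colimits and representables.

\begin{proposition}\label{bounded-presheaves}
The bounded presheaves include the stages. They are closed under $\kappa$-small limits and colimits, subobjects and dependent products. Each is a $\kappa$-small colimit of stages.
\end{proposition}
\begin{proof}
The labels of a stage are bounded below $\kappa$, and hom-sets have size at most $2^{\aleph_0}$, so stages are bounded. Fewer than $\kappa$ bounded presheaves have a common level. The claim about limits and colimits follows, since these are computed pointwise and $\kappa$ is inaccessible. A bounded presheaf of level $\mu$ is the colimit of stages indexed by its $\infty$-category of elements over $\C_\mu$, which is essentially $\kappa$-small.

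Let $X'\subseteq X$ with $X$ of level $\mu$. The projection $c\to c_{<\mu}$ has a section that sets the remaining variables to $\bot$. Restriction along it is an equivalence for $X$. So for $X'$ it is a monomorphism with a section, and hence an equivalence. Thus $X'$ has level $\mu$, and it is bounded if $X$ is.

Finally, let $Y\to X\to Z$ be maps of bounded presheaves of level $\mu$. The fibre of the dependent product at $z\in Z(c)$ is the space of maps $c\times_ZX\to Y$ over $X$. Write $c=e\times h$ with $e=c_{<\mu}$. Then $z$ comes from $Z(e)$, and $c\times_ZX\simeq(e\times_ZX)\times h$. By \eqref{level} for $X$ and $Y$, omitting the factor $h$ does not change this space of maps. So the dependent product has level $\mu$. The remaining mapping space can be computed over $\C_\mu$, so it is essentially $\kappa$-small.
\end{proof}

\subsection{Germs of sequences}

Fix $\mu$, and let $H$ be the stage with variables $z_0,z_1,\dots$, all of label $\mu$.

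\begin{definition}[Shift, $G$, $\Phi$]
The \emph{shift} $\sigma:H\to H$ is given by $\sigma^*z_0=\bot$ and $\sigma^*z_{n+1}=z_n$. For a presheaf $X$, let $s:X^H\to X^H$ be precomposition with $\sigma$, and put
\[
  GX=\operatorname{colim}\bigl(X^H\xrightarrow{s}X^H\xrightarrow{s}\cdots\bigr),\qquad
  \Phi X=\operatorname{eq}\bigl(\id,s:X^H\rightrightarrows X^H\bigr).
\]
\end{definition}

So $GX$ consists of germs of maps $H\to X$ at the sequence $(\bot,\bot,\dots)$, and $\Phi X$ of maps that are invariant under the shift up to a specified path.

\begin{lemma}\label{germs}
The functor $G$ preserves local equivalences.
\end{lemma}
\begin{proof}
From $X^H(d)=X(d\times H)$ we see that $G$ preserves colimits and finite limits. So it suffices to show that the monomorphism $GR\to Gc$ is locally surjective for each basic sieve $R=R(c,\theta,U)$.

Represent an element of $(Gc)(d)$ by $f:d\times H\to c$. There is a finite set $F$ of variables of label $\theta$ with
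\[
  f^*U\in\Op\bigl((d\times H)_{<\theta}\cup F\bigr).
\]
The same element is represented, $n$ steps later, by $f\circ(\id\times\sigma^n)$. The homomorphism $(\sigma^n)^*$ sends $z_0,\dots,z_{n-1}$ to $\bot$ and the other $z_i$ to variables of the same label. Taking $n$ large, we may therefore assume $F\subseteq d$.

The finite intersection $\bigcap_{x\in F}R(d,\theta,x)$ covers $d$. For $g:e\to d$ in this sieve we have $(g\times\id)^*f^*U\in\Op_{<\theta}(e\times H)$. So the restriction of our element along $g$ lies in $GR$.
\end{proof}

The presheaf $GX$ need not be a sheaf when $X$ is. The functor $\Phi$ does preserve sheaves, and it inherits the property just proved.

\begin{lemma}\label{fixed}
The functor $\Phi$ preserves local equivalences.
\end{lemma}
\begin{proof}
The map $s$ commutes with both members of the pair $(\id,s)$. This gives a sequential diagram of parallel pairs, natural in $X$. As sequential colimits commute with equalisers,
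\[
  \operatorname{colim}(\Phi X\to\Phi X\to\cdots)\simeq\operatorname{eq}(GX\rightrightarrows GX).
\]
At each stage, a point of $\Phi X$ is a pair $(u,p)$ with $p:u=s(u)$, and the transition map sends it to $(s(u),s(p))$. The path $p$, together with the trivial square $p\cdot s(p)=p\cdot s(p)$, gives a homotopy from the identity to this map. So the transition maps are equivalences and the left-hand side is $\Phi X$. The right-hand side preserves local equivalences by Lemma~\ref{germs} and left exactness of $a$.
\end{proof}

\subsection{The level of a sheafification}

\begin{theorem}\label{shift}
If $X$ has level $\mu$, then $aX$ has level $\mu+1$. If $X$ is bounded, then so is $aX$.
\end{theorem}
\begin{proof}
Put $Y=aX$ and $\nu=\mu+1$.

\emph{Invariant maps are constant.} Write $LZ=\operatorname{eq}(\id,\id:Z\rightrightarrows Z)$ for the free loop space of a presheaf $Z$. The inclusion of constant maps $Z\to Z^H$ induces a natural map $LZ\to\Phi Z$. It is an equivalence for $Z=X$ by \eqref{level}. Both $L$ and $\Phi$ preserve local equivalences, so $LY\to\Phi Y$ is a local equivalence. Its source and target are sheaves, so it is an equivalence. Hence the projection $\Phi Y\to Y^H$ factors through the inclusion of constant maps $Y\to Y^H$.

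\emph{The level.} Define $j:H\to S_\nu$ by $j^*t=\bigvee_nz_n$. This is a morphism because $\mu<\nu$. Since $j\sigma=j$, precomposition $Y^{S_\nu}\to Y^H$ factors through $\Phi Y$, and hence through $Y\to Y^H$. The points $(\bot,\bot,\dots)$ and $(\top,\top,\dots)$ of $H$ are sent by $j$ to $\bot$ and $\top$. So the two evaluation maps $Y^{S_\nu}\to Y$ are homotopic.

A stage $h$ with labels at least $\nu$ is $S_\nu$-contractible, by the morphism $m:S_\nu\times h\to h$ with $m^*x=t\land x$. Lemma~\ref{contraction}, interpreted in $\Psh$, shows that $Y\to Y^h$ is an equivalence. By \eqref{level}, $Y$ has level $\nu$.

\emph{The values.} Give $\C_\nu$ the topology generated by the restrictions of the basic sieves on its objects. Such a sieve has level $\nu$, as a subobject of a presheaf of level $\nu$. So maps from it to $Y$ can be computed over $\C_\nu$, and the restriction of $Y$ to $\C_\nu$ is a sheaf.

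Restriction also preserves local equivalences. Indeed it preserves colimits, and the pullback of a basic sieve $R\subseteq c$ along a map from an object of $\C_\nu$ is a basic sieve on that object. Thus $Y|_{\C_\nu}$ is the sheafification of $X|_{\C_\nu}$. The site $\C_\nu$ has fewer than $\kappa$ morphisms and $\kappa$ is inaccessible, so its sheafification preserves essentially $\kappa$-small values. As $Y$ has level $\nu$, this bounds all values of $Y$.
\end{proof}

\begin{corollary}\label{bounded-sheaves}
The bounded sheaves include every $\widehat c$. In $\Sh$ they are closed under $\kappa$-small limits and colimits, subobjects and dependent products. Each is a $\kappa$-small colimit of sheaves $\widehat c$.
\end{corollary}
\begin{proof}
Colimits in $\Sh$ are sheafified colimits in $\Psh$, and the other constructions are computed in $\Psh$. Apply Proposition~\ref{bounded-presheaves} and Theorem~\ref{shift}.
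\end{proof}

\subsection{Notes}

The observation behind Lemma~\ref{germs}, that a basic cover inspects only finitely many terms of a generic sequence, is familiar from sheaf models for choice sequences~\cite{HM}. Contraction along an interval with a multiplication is standard in $\mathbb A^1$-homotopy theory~\cite{MV}. Restricting to sheaves generated at a bounded level is as in condensed mathematics~\cite{Scholze}. Uemura~\cite{Uemura} uses the constancy of maps from uniform to modest objects to refute resizing in cubical assemblies.

\section{Large $\omega$-complete posets}\label{sec:large}

\subsection{The first universe}

\begin{definition}[Bounded family]
A map $X\to\Gamma$ in $\Sh$ is a \emph{bounded family} if $\widehat c\times_\Gamma X$ is a bounded sheaf for every stage $c$ and every map $\widehat c\to\Gamma$.
\end{definition}

\begin{lemma}\label{families}
\leavevmode
\begin{enumerate}[(i)]
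\item Bounded families are stable under pullback. They include all monomorphisms and the constant families $\Zero$, $\One$ and $\Nat$. They are closed under $\Sigma$, $\Pi$, identity types, binary sums and pushouts.
\item For every $X\to\Gamma$ in $\Sh$ there is a subsheaf $\Gamma'\subseteq\Gamma$ such that $\Theta\to\Gamma$ factors through $\Gamma'$ if and only if the pullback of $X$ to $\Theta$ is a bounded family.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Stability is immediate. Colimits in $\Sh$ are stable under pullback. So by Corollary~\ref{bounded-sheaves}, a family over a bounded sheaf is bounded if and only if its total space is. All the listed constructions commute with pullback, so we may take the context to be some $\widehat c$, or for identity types a bounded sheaf over it. They then become the constructions on bounded sheaves covered by that corollary.

(ii) Let $\Gamma'(c)$ consist of the components of those $\gamma\in\Gamma(c)$ for which $\gamma^*X$ is a bounded sheaf. This is a subpresheaf with the stated factorisation property. To see that it is a subsheaf, let $R$ be a covering sieve on $c$ along whose members $\gamma$ restricts into $\Gamma'$. As a subobject of $c$, the presheaf $R$ is bounded. So it is a $\kappa$-small colimit of stages $d_i$, and each $d_i\to c$ belongs to $R$. Then $\widehat c\simeq aR$ is the colimit of the $\widehat d_i$. Hence $\gamma^*X$ is the colimit of its bounded pullbacks to the $\widehat d_i$, and is bounded.
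\end{proof}

Apply Theorem~\ref{semantics} to $\Sh$. Lemma~\ref{families}(ii), for the generic family over $\UU_0$, gives a proposition-valued predicate $\operatorname{is-bounded}$ on $\UU_0$. We may take its values in $\UU_0$.

\begin{definition}[The model $\mathcal M$]
The model $\mathcal M$ has the same contexts, types and terms as the given model of $\Sh$, and the universes
\[
  \U_0:\equiv\Sigma_{X:\UU_0}\operatorname{is-bounded}(X),\qquad\U_n:\equiv\UU_n\quad(n\geq1).
\]
An element of $\U_0$ is decoded as its first component.
\end{definition}

\begin{proposition}\label{model}
This defines a nondegenerate model of $\UF$.
\end{proposition}
\begin{proof}
A subtype of a univalent universe is univalent. The type $\U_0$ has a code in $\U_1$, and its elements lift to higher universes through $\UU_0$.

For each type former in Lemma~\ref{families}(i), use the code already chosen in $\UU_0$. Applied in the generic context of that former, the lemma gives a proof that this code is bounded when its arguments are. Pairing the code with this proof does not change its decoding, so the rules continue to hold. The same applies to the copies of propositions, which gives truncations and resizing. Lemma~\ref{W} then gives W-types. Nondegeneracy is Lemma~\ref{nondegenerate}.
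\end{proof}

\subsection{Maps from $\omega$-cpos to small types}

\begin{theorem}\label{null}
In $\mathcal M$, every $X:\U_0$ is $D$-null for every pointed $\omega$-cpo $D$.
\end{theorem}
\begin{proof}
Being null is a proposition and the sheaves $\widehat c$ generate $\Sh$. So we may assume that $X$ and $D$ are given over $\Gamma=\widehat c$. Then $\Gamma$ and the total space of $X$ are bounded sheaves. Let $\mu$ be a common level, and write $I=\widehat S_\mu$.

By \eqref{level}, the maps $X\to X^I$ and $\Gamma\to\Gamma^I$ are equivalences. Hence so is the map from $X$ to the fibrewise exponential $X^I\times_{\Gamma^I}\Gamma$. This says that $X$ is $I$-null in context $\Gamma$. By Proposition~\ref{paths}, $D$ is $I$-contractible, and Lemma~\ref{contraction} finishes the proof.
\end{proof}

The next corollary treats our completeness condition and that of de Jong and Escard\'o together. It assumes neither a least element nor a size bound on the order.

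\begin{corollary}\label{discrete}
In $\mathcal M$, let $D$ be a poset that is $\delta$-complete, or in which every increasing sequence with an upper bound has a supremum.
\begin{enumerate}[(i)]
\item For every map $f$ from $D$ to a small type, $x\below y$ implies $f(x)=f(y)$.
\item If the carrier of $D$ is small, or is the image of a subtype of a small type, then $D$ is discrete.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $x\below y$. The poset $\Omega$ is a pointed $\omega$-cpo. So in the $\delta$-complete case, $f\circ\Delta_{x,y}$ is constant by Theorem~\ref{null}. In the other case the interval $\{z\mid x\below z\below y\}$ is a pointed $\omega$-cpo, on which $f$ is constant. This proves (i).

In (ii) the carrier is a set, so it is small in either case by Section~\ref{sec:foundations}. Apply (i) to the identity.
\end{proof}

\begin{corollary}\label{unprovable}
The theory $\UF$ does not prove the existence of any of the following with a small carrier:
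\begin{enumerate}[(i)]
\item a nontrivial $\omega$-cpo, or a $\sigma$-frame with $\bot\neq\top$;
\item an initial $\sigma$-frame, or a free pointed $\omega$-cpo on $\One$, where the universal property covers structures in $\U_1$;
\item an interpretation of the base type of PCF as a pointed $\omega$-cpo in which some numeral differs from the least element.
\end{enumerate}
\end{corollary}
\begin{proof}
Each is a nontrivial $\omega$-cpo, so Corollary~\ref{discrete} refutes its existence in $\mathcal M$. For (ii), nontriviality follows by mapping into $\Omega$, with the generator going to the true proposition.
\end{proof}

\section{Choice and the limits of the theorem}\label{sec:choice}

\subsection{Number choice and Markov's principle}

\emph{Countable choice for $A$} is the statement that, for every proposition-valued relation $P$,
\[
  (\forall_{n:\Nat}\exists_{x:A}P(n,x))\to\exists_{f:\Nat\to A}\forall_{n:\Nat}P(n,f(n)).
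\]
\emph{Markov's principle} says that $\exists_n\alpha_n=1$ is $\lnot\lnot$-stable for all $\alpha:\Nat\to\Two$.

\begin{definition}[Cylinder]
Let $F\subseteq c$ be a finite set of variables of label $0$ and let $\varepsilon:F\to\{\bot,\top\}$. The \emph{cylinder} $c[\varepsilon]$ \emph{over $F$} is the sieve of maps $f$ with $f^*x=\varepsilon(x)$ for all $x\in F$.
\end{definition}

Each cylinder is represented by the stage $c\setminus F$. The cylinders over $F$ are disjoint and their union is the covering sieve $\bigcap_{x\in F}R(c,0,x)$. So they decompose $\widehat c$ as a finite coproduct. Recall also that subobjects of $\widehat c$ correspond to closed sieves on $c$.

\begin{lemma}\label{cylinders}
Let $P_0,P_1,\dots$ be closed sieves whose union covers $c$. Then there is a finite set $F$ of variables of label $0$ such that every cylinder over $F$ is contained in some $P_m$.
\end{lemma}
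\begin{proof}
Call $f:d\to c$ \emph{good} if the sieves $f^*P_m$ satisfy the conclusion on $d$. Every member of some $P_m$ is good, with $F$ empty. The good maps form a sieve. Indeed, for $g:e\to d$ the elements $g^*x$ with $x\in F$ involve only finitely many variables, all of label $0$, and each cylinder over those maps into a cylinder over $F$.

It remains to show that this sieve is closed, since it then contains the identity. Closedness can be tested on basic sieves, because they are stable under pullback. After pulling back, we may thus suppose that every member of $R(c,\theta,U)$ is good, and must show that $\id_c$ is. Take a finite set $E$ of variables of label $\theta$ with $U\in\Op(c_{<\theta}\cup E)$. All members of the covering sieve $T=\bigcap_{x\in E}R(c,\theta,x)$ are good.

If $\theta=0$, the inclusions of the finitely many cylinders over $E$ are good. Take for $F$ the union of $E$ and the finite sets witnessing this.

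Let $\theta>0$. For a nonempty countable set $B$ of ordinals below $\theta$, form $c_B$ from $c$ by replacing each $x\in E$ with variables $z_{x,\beta,n}$ of label $\beta$, for $\beta\in B$ and $n\in\Nat$. Define $g_B:c_B\to c$ by $g_B^*x=\bigvee_{\beta,n}z_{x,\beta,n}$ for $x\in E$, fixing the other variables. Then $g_B\in T$, so $g_B$ is good. Write its witnessing set as $F_B\cup Z_B$, with $F_B\subseteq c$ and $Z_B$ consisting of new variables. For each $\varepsilon$ on $F_B$, extend $\varepsilon$ by $\bot$ on $Z_B$, and choose $m_B(\varepsilon)$ such that this cylinder lies in $g_B^*P_{m_B(\varepsilon)}$.

Suppose that $g:e\to c$ lies in $T\cap c[\varepsilon]$ and that $B$ contains all labels of $e_{<\theta}$. For $x\in E$, the element $g^*x$ is a countable join of finite meets of variables, each lying in $\Op_\beta(e)$ for some $\beta\in B$. Assign these meets to distinct variables $z_{x,\beta,n}$ outside $Z_B$, and assign $\bot$ to the other new variables. This factors $g$ through $g_B$ and the chosen cylinder. Hence $g\in P_{m_B(\varepsilon)}$.

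There are only countably many possible pairs $(F_B,m_B)$, and the sets $B$ are closed under countable unions. So one pair $(F,m)$ occurs for a cofinal family of sets $B$. Then $T\cap c[\varepsilon]\subseteq P_{m(\varepsilon)}$ for every $\varepsilon$ on $F$. As $T$ covers and $P_{m(\varepsilon)}$ is closed, $c[\varepsilon]\subseteq P_{m(\varepsilon)}$.
\end{proof}

\begin{theorem}\label{choice}
The model $\mathcal M$ validates countable choice for $\Nat$ and Markov's principle.
\end{theorem}
\begin{proof}
Both conclusions are propositions, so we may work over some $\widehat c$.

Suppose $\forall_n\exists_mP(n,m)$. For each $n$, Lemma~\ref{cylinders} gives a map $f_n:\widehat c\to\Nat$, constant on the cylinders over some finite set, such that $P(n,f_n)$ holds. These maps assemble into a choice function $\widehat c\times\Nat\to\Nat$.

Next suppose $\lnot\lnot\exists_n\alpha_n=1$. By the same lemma, each $\alpha_n:\widehat c\to\Two$ is constant on the cylinders over some finite set. So it is given by a clopen subset $C_n$ of the compact space $\{\bot,\top\}^{c_{<1}}$. A point outside all the $C_n$ would extend to a map $1\to c$ along which $\alpha$ is zero, contradicting Lemma~\ref{nondegenerate}. Hence finitely many $C_n$ cover, and $\exists_n\alpha_n=1$ holds over $\widehat c$.
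\end{proof}

Proposition~\ref{model}, Theorem~\ref{null}, Corollary~\ref{discrete} and Theorem~\ref{choice} together prove the Main Theorem. In particular, Corollary~\ref{unprovable} remains true after adding these two principles to $\UF$.

\subsection{Where small $\omega$-cpos do exist}

The following constructions are known (see \cite{CUV,EK} and \cite[Section~6.2.4]{deJong}). They show which assumptions cannot be added to the Main Theorem.

\begin{proposition}
Over $\UF$, each of the following gives a nontrivial small $\omega$-cpo:
\begin{enumerate}[(i)]
\item countable choice for $\Nat\to\Two$;
\item decidability of $\forall_n\alpha_n=0$ for all $\alpha:\Nat\to\Two$;
\item smallness of the type of $\lnot\lnot$-stable propositions.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), take the image of $\alpha\mapsto(\exists_n\alpha_n=1)$ in $\Omega$. It is small by set replacement. Given countably many of its elements, choose witnessing sequences and interleave them to get the join. For (ii), take $\Two$. For (iii), take the stable propositions, with joins $\lnot\lnot\exists_nP_n$.
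\end{proof}

Antisymmetry is also essential. If we preorder $\Nat\to\Two$ by implication between the propositions $\exists_n\alpha_n=1$, then interleaving gives suprema without choice. So developments based on setoids are unaffected.

Finally, excluding small $\omega$-cpos is strictly stronger than excluding small $\delta$-complete posets.

\begin{proposition}\label{separation}
There is a nondegenerate model of $\UF$ in which every small $\delta$-complete poset is discrete and $\Two$ is an $\omega$-cpo. Hence a nontrivial small $\omega$-cpo does not imply that the type of $\lnot\lnot$-stable propositions is small.
\end{proposition}
\begin{proof}
Repeat Section~6.1 in $\Psh$, using Proposition~\ref{bounded-presheaves} in place of Corollary~\ref{bounded-sheaves}. For every $\theta$, the map $(s,P)\mapsto(s=\top)\land P$ makes $\Omega$ an $S_\theta$-contractible type. As in Theorem~\ref{null}, small types are therefore $\Omega$-null. As in Corollary~\ref{discrete}, small $\delta$-complete posets are discrete. The stable propositions form a nontrivial $\delta$-complete poset, so their type is not small.

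On the other hand $\Two$ is a constant presheaf. A binary sequence over a stage is thus an ordinary binary sequence, and $\forall_n\alpha_n=0$ is decidable.
\end{proof}

\section{Conclusion}

Passing from directed families to sequences does not let one construct small domains in univalent foundations, even with quotients, pushouts, resizing and number choice. One must accept large carriers, as de Jong does, give up antisymmetry, or make a further assumption such as choice for binary sequences or an infinitary higher inductive type.

Two questions remain. Our model gives the computation rules for W-types and higher inductive types within a universe only up to identification, and we have not tried to make them definitional. We also do not know whether the theorem survives closing the first universe under localisation at arbitrary small families of maps.

\end{document}
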